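\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{paralist}
\usepackage[colorlinks,urlcolor=blue,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{que}[thm]{Question}

\newcommand{\dft}[1]{\textbf{\textit{#1}}}
\newcommand{\e}{\varepsilon}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\dl}{d^{\mathcal{L}}}
\newcommand{\dhv}{d^{\mathcal{H}}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Old}{\mathsf{Old}}
\newcommand{\New}{\mathsf{New}}
\newcommand{\proc}[1]{\textup{\textsf{#1}}}
\newcommand{\algbox}[2]{\begin{center}\fbox{\begin{minipage}{0.9\textwidth}
#1\smallskip\begin{compactenum}#2\end{compactenum}\end{minipage}}\end{center}}

\title{On Sampling Edges Exactly Uniformly Within a Query Budget}
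\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the problem of sampling a uniform edge from an unknown graph with $n$ vertices and $m$ edges when \emph{every execution} must end within $q$ queries. The algorithm is not told $m$. It may report failure, but a returned edge must be exactly uniform. With vertex, degree, and neighbor queries, we show that the least budget $q$ allowing success with probability $2/3$ is $\Theta\big(n/\sqrt m+\sqrt{n\log(1+n^3/m^2)}\big)$. For larger budgets, the optimal expected number of queries is $\Theta\big(n/\sqrt m+(n/q)\log(1+nq/m)\big)$. With pair queries as well, the least budget drops to $\Theta(n/\sqrt m)$. If each edge may have probability $(1\pm\e)/m$, then a budget of $O(n\sqrt{\log(1/\e)/m})$ suffices without pair queries. When an estimate of $m$ is supplied, we determine the least budget for every $\e$.
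\end{abstract}

\section{Introduction}

A sublinear algorithm sees its input only through queries, and often the number of queries available to it is fixed in advance. For estimation problems, a fixed limit is hardly more restrictive than a bound on the expected cost, because a run that takes too long can be stopped and counted as an error. Sampling is different. The long runs of a sampler may be just the ones that produce certain outputs, and stopping them biases the sample.

We examine this issue for the task of sampling an edge of a simple graph $G=(V,E)$ with $n$ vertices and $m$ edges. An algorithm may draw a uniform vertex (\emph{vertex queries}), ask for the degree of a vertex (\emph{degree queries}), and ask for a given entry of an adjacency list (\emph{neighbor queries}). We also consider algorithms that may ask whether two vertices are adjacent (\emph{pair queries}).

Using the first three types of queries, Eden and Rosenbaum~\cite{ER} sample each edge with probability $(1\pm\e)/m$ at an expected cost of $\tilde O(n/\sqrt{\e m})$. They prove that $\Omega(n/\sqrt m)$ queries are needed even with pair queries, and ask whether $o(n)$ queries of the four types suffice for an exactly uniform edge. Eden, Narayanan, and T\v{e}tek~\cite{ENT} obtain an exactly uniform edge with $O(n/\sqrt m)$ queries. Their bound holds in expectation, and their algorithm must be given a correct constant-factor estimate of $m$.

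We ask, \emph{``Can an exactly uniform edge be sampled with $O(n/\sqrt m)$ queries in every execution, with no promise about the graph?''} With pair queries the answer is yes. Without them it is no, and we find the optimal tradeoff between the worst-case and the expected number of queries.

\subsection{Results}

We view each edge as two directed edges, so that $m=\sum_v d(v)$. Throughout, $0\le\e\le 1/10$ and $\ell=\ln(1/\e)$, with $\ell=\infty$ for $\e=0$. Algorithms know $n$. Pair queries are allowed only where we say so.

\begin{dfn}\label{dfn:sampler}
An \dft{$\e$-sampler} is an algorithm that, on every graph with $n$ vertices, returns an edge or \emph{fail}, such that conditioned on not failing each edge has probability between $(1-\e)/m$ and $(1+\e)/m$. A $0$-sampler is called \dft{exact}. An algorithm has \dft{budget} $q$ if every execution makes at most $q$ queries.
\end{dfn}

The budget and the output distribution are thus guaranteed on all graphs. The number of edges affects only the expected cost and the chance of failure.

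\begin{thm}\label{thm:alg}
For all $n$, $\e$ and $q\ge1$ there is an $\e$-sampler with budget $q$ that, on every graph with $m>0$ edges, makes $O(\tau)$ queries in expectation and fails with probability $O(\tau/q)$, where
\[
\tau=\frac{n}{\sqrt m}+\frac nq\,\ln\Big(1+\frac nm\min\{q,\ell\}\Big).
\]
\end{thm}

For $q\ge n$ we have $\tau=O(n/\sqrt m)$, even when $\e=0$. This end of the range already contains the query bounds of~\cite{ER} and~\cite{ENT}. Our main interest is in smaller budgets. For exact sampling, Theorem~\ref{thm:alg} is optimal at every budget, and on every bipartite graph.

\begin{thm}\label{thm:lb}
Let $G$ have $n$ vertices, $m$ edges, and an independent set of size at least $n/2$. An exact sampler with budget $q$ that succeeds on $G$ with probability at least $2/3$ makes
\[
\Omega\Big(\frac{n}{\sqrt m}+\frac nq\,\ln\Big(1+\frac{nq}m\Big)\Big)
\]
queries on $G$ in expectation.
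\end{thm}

Let $Q(n,m,\e)$ be the least budget of an $\e$-sampler that succeeds with probability at least $2/3$ on all graphs with $n$ vertices and $m$ edges.

\begin{cor}\label{cor:exact}
$Q(n,m,0)=\Theta\Big(n/\sqrt m+\sqrt{n\ln(1+n^3/m^2)}\Big)$.
\end{cor}

For example, at $m=n$ the least budget is $\Theta(\sqrt{n\log n})$. At $m=n^{3/2}$ it is $\Theta(\sqrt n)$, the square of the optimal expected cost without a budget. Pair queries close this gap.

\begin{thm}\label{thm:pair}
If pair queries are allowed, then for all $n$ and $q\ge1$ there is an exact sampler with budget $q$ that makes $O(n/\sqrt m)$ queries in expectation and fails with probability $O(n/(q\sqrt m))$. In particular, a budget of $O(n/\sqrt m)$ gives success probability $2/3$.
\end{thm}

Theorem~\ref{thm:pair} matches the lower bound of~\cite{ER}, and so answers the question posed there with an optimal worst-case bound. Returning to the model without pair queries, we find that the factor $1/\sqrt\e$ in~\cite{ER} can be replaced by $\sqrt{\ln(1/\e)}$ in the worst case, and that this factor can be necessary.

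\begin{thm}\label{thm:eps}
For $\e>0$ we have $Q(n,m,\e)=O\big(\min\{n\sqrt{\ell/m},\,n^2/m\}\big)$. For every fixed $\eta>0$, this is tight up to a constant factor whenever $m\ge n^{4/3+\eta}$ and $\e\ge n^{-1/\eta}$.
\end{thm}

Finally, in the setting of~\cite{ENT}, where an estimate of $m$ is supplied, we determine the least budget for all values of $\e$.

\begin{thm}\label{thm:promise}
Let $M$ be even, with $4\le M\le n^2/4$. Suppose an algorithm must satisfy Definition~\ref{dfn:sampler}, and succeed with probability $2/3$, only on graphs with $M\le m\le 2M$. Then the least possible budget is
\[
\Theta\bigg(\frac n{\sqrt M}+\min\bigg\{\frac{\ell}{\ln(2+\ell\sqrt M/n)},\ \sqrt n,\ \frac{n^2}{M}\bigg\}\bigg),
\]
where the first term of the minimum is omitted if $\e=0$.
\end{thm}

We do not determine $Q(n,m,\e)$ for all positive $\e$; see Section~\ref{sec:discussion}.

\subsection{Overview of the algorithm}

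It suffices to sample a vertex with probability proportional to its degree. As in~\cite{ER}, we fix a threshold $\theta$ and call a vertex \emph{heavy} if its degree exceeds $\theta$, and \emph{light} otherwise. Rejection sampling handles light vertices, and it reaches a heavy vertex with probability proportional to its number of light neighbors. The difficulty lies with heavy vertices whose neighbors are mostly heavy. Without a promise on $m$ we cannot rule them out.

A vertex query may hit such a vertex $v$ directly, but the probability of this is too small by a factor of $d(v)/\theta$. We therefore scale down the target probability of \emph{every} vertex by a common factor $g$, the probability that $t$ random vertices are all light. We never learn $g$, and it cancels when we condition on success. If $\theta$ suits the graph, then $g$ is a constant. If we have seen $k$ distinct heavy vertices, then we know for certain that $g\le e^{-kt/n}$, and we can toss a coin whose bias is about $e^{kt/n}g$. A budget of $q$ lets us read $q$ neighbors of $v$, and so recover a factor $e^{\Omega(qt/n)}$. This is the source of the logarithm in Theorem~\ref{thm:alg}.

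To keep the expected cost low, we read many neighbors only rarely. If $v$ has many heavy neighbors, then heavy vertices are common in $V$. So it is unlikely that a random neighbor of $v$ is heavy while a sample of $V$ is entirely light. A random walk driven by this event settles almost all runs quickly, without introducing bias.

The lower bound shows that certainty is what costs queries. We plant a small set of vertices that appear to have more neighbors within the set than the set has members. No such graph exists, but $q$ queries cannot expose the contradiction. Polynomial interpolation then shows that an exact sampler must treat this object as it would a real graph.

\subsection{Related work}

\textbf{Sampling edges.} The problem goes back to Kaufman, Krivelevich, and Ron~\cite{KKR}. Following~\cite{ER}, T\v{e}tek~\cite{Tetek} and T\v{e}tek and Thorup~\cite{TT} reduced the expected cost to $O(n\ell/\sqrt m)$. Given $m$, T\v{e}tek~\cite{Tetek} also obtained exact samples at expected cost $O(n\log n/\sqrt m)$, through a rarely executed correction that reads the whole graph. The closest work to ours is~\cite{ENT}, which introduced Bernoulli factories~\cite{NP} to correct the probabilities of heavy vertices. The cost of their factory has a geometric tail, so truncating it gives a budget of $O(n/\sqrt M+\ell)$ in the setting of Theorem~\ref{thm:promise}, but loses exactness. We know of no earlier lower bound for a single edge that exceeds $\Omega(n/\sqrt m)$.

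\textbf{Other settings.} Edge sampling has been studied for graphs of bounded arboricity~\cite{ERR} and for many samples at once~\cite{EMR,TT}. Adar and Levi~\cite{AL} sample almost uniformly with independent-set queries. They isolate edges in sparse random sets and test sampled high-degree vertices for adjacency, and our use of pair queries is similar in spirit. They approximately divide out the probability of isolation, whereas we impose the same factor on all edges.

\textbf{Techniques.} The bias caused by stopping an exact sampler was studied by Fill~\cite{Fill}. Coins built from random walk excursions, as in Lemma~\ref{lem:walk}, appear in~\cite{MP,FPS}. Evaluating an acceptance polynomial at a parameter that describes no valid input is familiar from the polynomial method~\cite{AS}. Our planted object uses the locally consistent distribution for the pigeonhole principle known from Sherali--Adams lower bounds~\cite{DMR}.

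\section{Preliminaries}

\paragraph{Graphs.} We write $\Gamma(v)$ for the set of neighbors of $v$, which are listed in an arbitrary fixed order. The \emph{tail} of the directed edge $(v,w)$ is $v$. For an integer $\theta\ge1$, a vertex $v$ is \dft{light} if $d(v)\le\theta$ and \dft{heavy} otherwise. The set of heavy vertices is $\mH$, and $\dl(v)$ and $\dhv(v)$ count the light and heavy neighbors of $v$. Given also an integer $t\ge1$, we put
\[
p=|\mH|/n\qquad\text{and}\qquad g=(1-p)^t .
\]

\paragraph{Queries and Complexity.} A neighbor query $(v,i)$ returns the $i$th neighbor of $v$, or reports that $i>d(v)$. We count only queries, and an algorithm may toss coins of any bias it can compute. Our algorithms query only vertices returned by earlier queries. Our lower bounds hold even if $V=[n]$ and any vertex may be queried, so that vertex queries can be simulated by coin tosses.

An \emph{$a$-coin} is a procedure that accepts with probability exactly $a$. For example, drawing $t$ uniform vertices and accepting if all are light is a $g$-coin. Every call to a procedure uses fresh randomness.

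\paragraph{Balanced procedures.} A procedure that returns an edge or fails is \dft{$\e$-balanced} on $G$ if, for some $c\ge0$, it returns each edge with probability in $[(1-\e/2)c,\,c]$.

\begin{lem}\label{lem:balanced}
Suppose an algorithm runs a sequence of $\e$-balanced procedures and returns the first edge produced. Before each call it may make other queries, and use all that it has seen to choose the next procedure or to fail. Then, conditioned on success, each edge has probability between $(1-\e)/m$ and $(1+\e)/m$.
\end{lem}
\begin{proof}
Let $\bar c$ be the expected sum of the numbers $c$ over the calls that are started. Conditioning on the history before each call shows that every edge is returned with probability in $[(1-\e/2)\bar c,\bar c]$. Its conditional probability therefore lies between $(1-\e/2)/m$ and $1/((1-\e/2)m)\le(1+\e)/m$.
\end{proof}

Thus it is safe to stop between calls, although it is not safe to stop during one.

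\section{Algorithms}\label{sec:alg}

All of our algorithms propose a candidate vertex and then apply a \emph{test} that accepts or rejects it. We describe the common part first, and then the tests.

\algbox{\proc{Propose}$(\theta)$}{
\item Draw a uniform vertex $u$, a uniform $j\in[\theta]$, and a fair bit $b$.
\item If $u$ is heavy and $b=0$, \textbf{return} $u$ as a \emph{direct} candidate.
\item If $u$ is light, $j\le d(u)$, and $b=0$, \textbf{return} $u$ as a \emph{light} candidate.
\item If $u$ is light, $j\le d(u)$, $b=1$, and the $j$th neighbor $v$ of $u$ is heavy, \textbf{return} $v$ as an \emph{indirect} candidate with \emph{witness} $u$.
\item Otherwise \textbf{return} no candidate.}

Each candidate is returned with probability $1/(2n\theta)$ times its \emph{weight}. The weight is $d(v)$ for a light candidate $v$, it is $\theta$ for a direct candidate, and it is $1$ for an indirect candidate with a given witness. For a given test, let $\wt(v)$ be the sum, over all candidates with vertex $v$, of the weight times the probability of acceptance. We will design tests for which, for some $\gamma\ge0$,
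\begin{equation}\label{eq:weight}
(1-\e/2)\,\gamma\, d(v)\le \wt(v)\le\gamma\, d(v)\qquad\text{for all }v\in V.
\end{equation}

\algbox{\proc{Attempt}$(t,\theta)$}{
\item Call \proc{Propose}$(\theta)$ until it returns a candidate $v$. If $t$ calls give none, \textbf{return} \emph{fail}.
\item Apply the test to this candidate. If it rejects, \textbf{return} \emph{fail}.
\item \textbf{Return} $(v,w)$, where $w$ is a uniform neighbor of $v$.}

\begin{lem}\label{lem:attempt}
If \eqref{eq:weight} holds, then \proc{Attempt}$(t,\theta)$ is $\e$-balanced and succeeds with probability at least $(\gamma/8)\min\{1,\,tm/(n\theta)\}$.
\end{lem}
\begin{proof}
The total weight of all candidates is at most $m+\theta|\mH|\le2m$. So \proc{Propose} returns a candidate with probability $\pi\le m/(n\theta)$. Let $S=\sum_{i<t}(1-\pi)^i$. Then $S\ge\frac12\min\{t,1/\pi\}\ge\frac12\min\{t,n\theta/m\}$. An edge with tail $v$ is returned with probability
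\[
\frac{S}{2n\theta}\cdot\frac{\wt(v)}{d(v)} .
\]
By \eqref{eq:weight} the procedure is $\e$-balanced, and it succeeds with probability at least $S\gamma m/(4n\theta)$.
\end{proof}

The main routine takes its threshold from a sample of degrees, and does not estimate $m$. Its parameters are $q$ and a positive integer function $\theta_0$, which we choose later.

\algbox{\proc{Sample-edge}$(q,\theta_0)$}{
\item For $t=1,2,4,\dots$, perform $1300$ rounds of the following:
\begin{compactenum}
\item If more than $q$ queries have been made, \textbf{return} \emph{fail}.
\item Draw $t$ uniform vertices. Let $\theta$ be the maximum of their degrees and $\theta_0(t)$.
\item If \proc{Attempt}$(t,\theta)$ produces an edge, \textbf{return} it.
\end{compactenum}}

\begin{lem}\label{lem:main}
Suppose that on every graph, for all $t$ and all $\theta\ge\theta_0(t)$, the test satisfies \eqref{eq:weight} with some $\gamma\ge g/7$. Suppose also that on each candidate it makes $O(t)$ queries in expectation and $O(t+q)$ queries in the worst case. Then \proc{Sample-edge} is an $\e$-sampler with budget $O(q)$. If moreover $\tau\ge1$ and $\theta_0(t)\le4tm/n$ for all $t\ge3\tau$, then it makes $O(\tau)$ queries in expectation and fails with probability $O(\tau/q)$.
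\end{lem}
\begin{proof}
It is an $\e$-sampler by Lemmas~\ref{lem:balanced} and~\ref{lem:attempt}. A round gets past its first step only if at most $q$ queries have been made. The preceding round, if any, made at least $t/2$ queries, so $t\le2q$. Hence the budget is $O(q)$.

Consider a round with $t\ge3\tau$, and let $\Delta$ be the largest of the $t$ sampled degrees. Given $\Delta$, the number $g$ is at least the probability that $t$ fresh vertices all have degree at most $\Delta$. By the symmetry between the two samples, $\mathbf E[g]\ge1/2$. The sum of the sampled degrees has mean $tm/n$, so $\Pr[\theta>4tm/n]\le1/4$. It follows that
\[
\mathbf E\big[g\cdot\mathbf 1\{\theta\le4tm/n\}\big]\ge1/4 .
\]
By Lemma~\ref{lem:attempt}, the round succeeds with probability at least $\frac1{56}\cdot\frac14\cdot\frac14=\frac1{896}$.

Ignore the first step of each round for a moment. For each $t\ge3\tau$, all $1300$ rounds fail with probability at most $1/4$. Each round has expected cost $O(t)$, so the expected total is $O(\tau)\sum_{i\ge0}2^i4^{-i}=O(\tau)$. The actual algorithm fails only if this total exceeds $q$, and Markov's inequality completes the proof.
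\end{proof}

To obtain budget exactly $q$, we run the algorithm with $\lfloor q/C\rfloor$ in place of $q$, for a suitable constant $C$, and fail at once if $q<C$. This affects the bounds in Theorems~\ref{thm:alg} and~\ref{thm:pair} only by constant factors. With pair queries, the required test is short.

\begin{proof}[Proof of Theorem~\ref{thm:pair}]
Let $\theta_0(t)=\lceil5n/t\rceil$. Test light and indirect candidates with a $g$-coin. For a direct candidate $v$, draw $t+1$ uniform vertices. If exactly one draw is heavy, and a pair query shows that it is adjacent to $v$, accept with probability $n/((t+1)\theta)$. Otherwise reject. The probability of acceptance is
\[
(t+1)\,\frac{\dhv(v)}n\,g\cdot\frac n{(t+1)\theta}=\frac{g\,\dhv(v)}\theta .
\]
So $\wt(v)=g\,\dl(v)+g\,\dhv(v)=g\,d(v)$ for heavy $v$, and also $\wt(v)=g\,d(v)$ for light $v$. For $t\ge3n/\sqrt m$, both $1$ and $5n/t$ are at most $tm/n$. Hence Lemma~\ref{lem:main} applies with $\e=0$ and $\tau=n/\sqrt m$.
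\end{proof}

We now build a test without pair queries. Assume that $t\theta\ge5n$. Fix a heavy vertex $v$, and write
\[
D=d(v),\qquad R=D/\theta,\qquad x=\dhv(v)/D .
\]
For $1\le k\le D$, call a $k$-subset of $\Gamma(v)$ \emph{good} if at least $k/2$ of its members are light. Let $\varphi$ be the fraction of $k$-subsets that are good. The next two procedures account for the good subsets and the remaining subsets, respectively.

\algbox{\proc{Scan-indirect}$(v,u,k)$}{
\item Draw a uniform $k$-subset $W$ of $\Gamma(v)$ containing the witness $u$. To do so, query $k$ distinct random positions in random order, and keep the first $k-1$ answers other than $u$.
\item Let $Y$ be the number of light vertices in $W$. If $Y\ge k/2$, \textbf{accept} with probability $k/(2Y)$. In all other cases \textbf{reject}.}

\algbox{\proc{Scan-direct}$(v,k)$}{
\item Draw a uniform $k$-subset of $\Gamma(v)$. If it is good, \textbf{reject}.
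\item Choose a set $X$ of $\lceil k/2\rceil$ of its heavy members. Put $\alpha=|X|/n$ and $\beta=\Pr[\mathrm{Bin}(2t,1-\alpha)\ge t]$.
\item Draw $2t$ uniform vertices. If at least $t$ of them lie outside $X$, and the first $t$ of those are light, \textbf{accept} with probability $\min\{1,R(1-\alpha)^t\}/(2\beta)$. In all other cases \textbf{reject}.}

Since $k\le n-1$, we have $\alpha\le1/2$ and $\beta\ge1/2$, so the last step is well defined.

\begin{lem}\label{lem:scan}
The acceptance probabilities of \proc{Scan-indirect}$(v,u,k)$, summed over the light neighbors $u$ of $v$, equal $D\varphi/2$. The acceptance probability of \proc{Scan-direct}$(v,k)$ is at most $Rg(1-\varphi)/2$, with equality if $R\le e^{kt/(2n)}$.
\end{lem}
\begin{proof}
A good set with $Y$ light members can be drawn from $Y$ witnesses, each time with probability $\binom{D-1}{k-1}^{-1}$. The first sum is therefore $\varphi\binom Dk\cdot\frac k2\binom{D-1}{k-1}^{-1}=D\varphi/2$.

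For the second claim, condition on $X$. Every light vertex lies outside $X$, so the condition in the last step holds with probability $\beta\,((1-p)/(1-\alpha))^t$. Hence the procedure accepts with probability
\[
(1-\varphi)\,\frac g2\,\min\{(1-\alpha)^{-t},R\}.
\]
Finally, $(1-\alpha)^{-t}\ge e^{\alpha t}\ge e^{kt/(2n)}$.
\end{proof}

The scans are expensive, and the following lemma lets us run them rarely.

\begin{lem}\label{lem:walk}
Let $\kappa\ge1$ be an integer. Given a $\mu$-coin with unknown $\mu\le1/(4e)$, one can toss an $(A/5)$-coin and a $B$-coin, where $A$ and $B$ satisfy
\[
(1-\mu)A+B=1\qquad\text{and}\qquad B\le e^{-\kappa}/2 .
\]
Each uses at most $2\kappa+1$ tosses of the $\mu$-coin, and $O(1)$ tosses in expectation.
\end{lem}
\begin{proof}
Consider the walk on the integers that moves up when the $\mu$-coin accepts, and down otherwise. Let $C_i$ be the $i$th Catalan number. Started at $1$, the walk first reaches $0$ at step $2i+1$ with probability $C_i\mu^i(1-\mu)^{i+1}$. The $B$-coin runs this walk, rejects on reaching $0$, and accepts if $0$ is not reached within $2\kappa+1$ steps. The identity thus holds with
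\[
A=\sum_{i=0}^{\kappa}C_i\,\mu^i(1-\mu)^i .
\]
Acceptance requires at least $\kappa+1$ upward steps. There are $4^\kappa$ such sequences of length $2\kappa+1$, so $B\le4^\kappa\mu^{\kappa+1}\le e^{-\kappa}/2$.

The $(A/5)$-coin accepts at once with probability $1/5$. Otherwise it starts the walk at $0$, and rejects if the first step is downward or if the walk does not return within $2\kappa$ steps. An upward start followed by a first return at step $2i$ has probability $C_{i-1}\mu^i(1-\mu)^i$. In that case the coin accepts with probability $C_i/(4C_{i-1})\le1$. The total is $\frac15+\frac45\cdot\frac{A-1}4=A/5$.

The expected costs are $O(1)$ because the expected time to go from $1$ to $0$ is $1/(1-2\mu)$.
\end{proof}

Let $s=\lceil4n/D\rceil\le5n/D$ and $\rho=(1-p)^s$. Note that $s\le Rs\le5n/\theta\le t$. We use two more coins.

First, draw a uniform neighbor of $v$ and $s$ uniform vertices. Accept if the neighbor is heavy and the $s$ vertices are light. This is a $\mu$-coin with $\mu=x\rho$. Since $p\ge xD/n$, on every graph we have
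\[
\mu\le xe^{-4x}\le1/(4e).
\]
We apply Lemma~\ref{lem:walk} to this coin with $\kappa=\lceil qD/n\rceil$.

Second, choose $i\in[s]$ uniformly and draw $t+i$ uniform vertices. If exactly one draw is heavy, accept with probability $Rs/(t+i)\le1$, and otherwise reject. This coin makes $O(t)$ queries and accepts with probability
\begin{equation}\label{eq:onecoin}
\frac1s\sum_{i=1}^s(t+i)\,p\,(1-p)^{t+i-1}\,\frac{Rs}{t+i}=Rg(1-\rho).
\end{equation}

In the test below, \emph{require} means that the listed checks are run in order. The test rejects as soon as one check rejects, and accepts if all of them accept.

\algbox{\proc{Test}$(t,\theta,q)$, applied to a candidate $v$}{
\item If $v$ is light, require a $(1/7)$-coin and a $g$-coin.
\item If $v$ is heavy, take branch (a) with probability $5/7$ and branch (b) otherwise.
\begin{compactenum}
\item For an indirect candidate, require the $(A/5)$-coin and a $g$-coin.\\
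For a direct candidate, require the $(A/5)$-coin, the coin \eqref{eq:onecoin}, and that a uniform neighbor of $v$ be heavy.
\item Let $k=\min\{q,D\}$.\\
For an indirect candidate with witness $u$, require the $B$-coin, a $g$-coin, and \proc{Scan-indirect}$(v,u,k)$.\\
For a direct candidate, require the $B$-coin and \proc{Scan-direct}$(v,k)$.
\end{compactenum}}

\begin{lem}\label{lem:test}
Let $\Lambda=\min\{q,\ell\}$, and suppose that
\[
\theta\ge\theta_0(t):=\Big\lceil\max\Big\{\frac{5n}t,\ \frac{n\Lambda}q\,e^{-qt/(2n)}\Big\}\Big\rceil .
\]
Then on every graph \proc{Test} satisfies \eqref{eq:weight} with $\gamma=g/7$. On each candidate it makes $O(t)$ queries in expectation and $O(t+q)$ queries in the worst case.
\end{lem}
\begin{proof}
The claims are immediate for light vertices, so let $v$ be heavy. Branch (a) contributes to $\wt(v)$ the amount
\[
(1-x)D\cdot\frac{Ag}7+\theta\cdot\frac A7\,Rg(1-\rho)\,x=\frac{Dg}7\,(1-x\rho)A=\frac{Dg}7\,(1-B).
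\]
By Lemma~\ref{lem:scan}, branch (b) contributes at most
\[
\frac{2B}7\Big(\frac{gD\varphi}2+\theta\cdot\frac{Rg(1-\varphi)}2\Big)=\frac{Dg}7\,B,
\]
with equality if $R\le e^{kt/(2n)}$. In that case $\wt(v)=Dg/7$ exactly.

Suppose instead that $R>e^{kt/(2n)}$. Then $k\ne D$, because $Dt/(2n)=R\theta t/(2n)\ge R$. So $k=q$, and
\[
D>\theta e^{qt/(2n)}\ge n\Lambda/q .
\]
Since $D<n$, this forces $\Lambda=\ell<q$. In particular, this case does not arise when $\e=0$. It also gives $\kappa\ge qD/n>\ell$, so $B\le\e/2$. Branch (a) alone then supplies the lower bound in \eqref{eq:weight}.

A toss of the $\mu$-coin costs $O(s)$ queries. So the coins of Lemma~\ref{lem:walk} cost $O(s)=O(t)$ in expectation, and $O(\kappa s)=O(q+t)$ in the worst case. A scan costs $O(q+t)$ and is run with probability at most $B$, where $Bq\le qe^{-qD/n}\le n/D\le t$. Everything else costs $O(t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
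Run \proc{Sample-edge} with the test and the function $\theta_0$ of Lemma~\ref{lem:test}. By Lemma~\ref{lem:main}, it remains to show that $\theta_0(t)\le4tm/n$ for $t\ge3\tau$. As $t\ge3n/\sqrt m$, both $1$ and $5n/t$ are at most $tm/n$. Put $z=qt/(2n)$. Then $z\ge\ln(1+n\Lambda/m)$, so $ze^z\ge e^z-1\ge n\Lambda/m$. Hence $(n\Lambda/q)e^{-z}\le mz/q\le tm/n$, and $\theta_0(t)\le2tm/n$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:eps}]
We have $\tau\le n/\sqrt m+n^2\min\{q,\ell\}/(qm)$. So $\tau/q=O(1/C)$ whenever $C\ge1$ and $q\ge C\min\{n\sqrt{\ell/m},n^2/m\}$. Apply Theorem~\ref{thm:alg} with a large constant $C$.
\end{proof}

When an estimate of $m$ is promised, the indirect scan alone suffices.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:promise}]
Let $t$ be the claimed bound times a large constant $C$, rounded up, and let $\theta=\lceil2tM/n\rceil\le3tM/n$. Then $|\mH|\le n/t$, and every heavy vertex has $x\le|\mH|/\theta\le n^2/(2t^2M)<1/2$. Accept light candidates with probability $1/2$, reject direct candidates, and test indirect candidates by \proc{Scan-indirect} with $k=\min\{t,D\}$. This costs $O(t)$ queries. By Lemma~\ref{lem:scan}, condition \eqref{eq:weight} holds with $\gamma=1/2$ provided that $1-\varphi\le\e/2$ for every heavy vertex.

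If $t\ge n^2/M$, there are no heavy vertices. If $k=D$, then $\varphi=1$ because $x<1/2$. If $k=t\ge\sqrt{2n}$, then $\varphi=1$ because $|\mH|\le t/2$. In the remaining case $k=t$ and the first term attains the minimum. Writing $y=\ell\sqrt M/n$, we then have $t\ge C(n/\sqrt M)(1+y/\ln(2+y))$, so $t\sqrt M/(2n)\ge\sqrt{2+y}$. A union bound over the sets of $\lceil t/2\rceil$ sample positions gives
\[
1-\varphi\le2^tx^{t/2}\le\Big(\frac{2n}{t\sqrt M}\Big)^t\le(2+y)^{-t/2}\le e^{-C\ell/2}\le\e/2 .
\]
By Lemma~\ref{lem:attempt}, \proc{Attempt}$(t,\theta)$ is $\e$-balanced and succeeds with probability at least $1/48$. Repeat it a constant number of times and apply Lemma~\ref{lem:balanced}.
\end{proof}

\section{Lower bounds}\label{sec:lb}

Let $G$ have $n$ vertices, $m$ edges, and an independent set $I$ with $|I|\ge n/2$. Let $\mA$ be an algorithm with budget $q$ that succeeds on $G$ with probability at least $2/3$. In this section, $t\le q$ denotes its expected number of queries on $G$.

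We assume that $\mA$ queries the degree of the tail of an edge before returning it. A sampler cannot return an edge without making any query, so this at most doubles $q$ and $t$. We also have $t\ge2/3$, so we may assume that $n$ is large.

\begin{lem}\label{lem:plant}
Let $h$ and $D$ be positive integers with $\min\{q,D\}\le h\le n/16$ and $D\le n/4$. Suppose that $t\le n/12$, and that $\mA$ satisfies Definition~\ref{dfn:sampler} on all graphs with between $m$ and $m+4hD$ edges. Then
\[
\frac13\,e^{-48ht/n}\le\frac{2tm}{nD}+\delta,
\qquad\text{where}\qquad
\delta=\begin{cases}2\e&\text{if }D\le h,\\ 2\e\,(4eD/h)^q&\text{if }D>h.\end{cases}
\]
\end{lem}
\begin{proof}
Choose distinct vertices of $I$ uniformly at random to serve as \emph{core} vertices $x_i,y_i$ for $i\in\mathbf Z_h$, and as \emph{spare} vertices $z_j$ for $j\in[D]$. We append $D$ entries to the adjacency list of each core vertex. They are determined by a map $\sigma:[D]\to\mathbf Z_h\cup\{\bot\}$ that takes no value of $\mathbf Z_h$ twice.
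\begin{compactitem}
\item If $\sigma(j)\in\mathbf Z_h$, then the $j$th new neighbor of $x_i$ is $y_{i+\sigma(j)}$, and that of $y_i$ is $x_{i-\sigma(j)}$. The list of $z_j$ is unchanged.
\item If $\sigma(j)=\bot$, then the $j$th new neighbor of every core vertex is $z_j$. The core vertices are appended to the list of $z_j$ in a fixed order.
\end{compactitem}
The result is a simple graph with between $m$ and $m+4hD$ edges. Exactly $2hD$ of the new edges have their tail in the core. Given the core and spare vertices, each degree or neighbor query can be answered by inspecting at most one value of $\sigma$.

Let $\Old$ be the event that $\mA$ returns an edge of $G$, and let $\New$ be the event that it returns a new edge with tail in the core. For $0\le k\le\min\{h,D\}$, let $\Pr_k$ refer to the experiment in which $\sigma$ is uniform among the allowed maps with exactly $k$ values in $\mathbf Z_h$. Put
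\[
F(k)=\Pr\nolimits_k[\Old]-\frac m{2hD}\Pr\nolimits_k[\New].
\]
Applying Definition~\ref{dfn:sampler} to each of these graphs and averaging gives
\begin{equation}\label{eq:small}
|F(k)|\le2\e\qquad\text{for }k=0,1,\dots,\min\{h,D\}.
\end{equation}

Fix the core, the spare vertices, and the coins of $\mA$. The execution is then a decision tree that inspects at most $\min\{q,D\}\le h$ values of $\sigma$. Consider a leaf that has seen $a$ distinct values in $\mathbf Z_h$ and $b$ values $\bot$. It is consistent with one of the graphs above, and it is reached with probability
\begin{equation}\label{eq:leaf}
\frac{(k)_a\,(D-k)_b}{(D)_{a+b}\,(h)_a},
\end{equation}
where $(r)_a=r(r-1)\cdots(r-a+1)$. Hence $F$ extends to a polynomial in $k$ of degree at most $q$. We bound its value at $k=D$ in two ways.

\begin{description}
\item[Claim.] $F(D)\ge\frac13e^{-48ht/n}-2tm/(nD)$.
\item[Proof of Claim.] At $k=D$, expression \eqref{eq:leaf} is $0$ if $b>0$, and is $1/(h)_a$ if $b=0$. These are the leaf probabilities of the experiment in which each newly inspected value of $\sigma$ is a uniform unused element of $\mathbf Z_h$. This experiment is well defined even if $D>h$, because at most $h$ values are inspected. Write $\Pr_D$ for its probabilities.

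In this experiment no spare vertex shows a new neighbor. So the execution agrees with the execution on $G$ with the same coins until a core vertex is queried. The execution on $G$ is independent of the location of the core. Since $\New$ requires a query to the core,
\[
\Pr\nolimits_D[\New]\le t\cdot2h/|I|\le4ht/n .
\]
By Markov's inequality, with probability at least $1/3$ the execution on $G$ succeeds within $3t$ queries. As $|I|-3t\ge n/4$, the core avoids any given set of at most $3t$ vertices with probability at least $(1-8h/n)^{3t}\ge e^{-48ht/n}$. So $\Pr_D[\Old]\ge\frac13e^{-48ht/n}$, and the claim follows.
\end{description}

It remains to show that $|F(D)|\le\delta$. For $D\le h$ this is \eqref{eq:small}. For $D>h$ we have $q\le h$. Let $r=\lfloor h/q\rfloor\ge h/(2q)$. Lagrange interpolation at the points $0,r,\dots,qr$, together with \eqref{eq:small}, gives
\[
|F(D)|\le2\e\sum_{j=0}^q\frac{D^q}{r^q\,j!\,(q-j)!}=\frac{2\e}{q!}\Big(\frac{2D}r\Big)^q\le2\e\Big(\frac{4eD}h\Big)^q .\qedhere
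\]
\end{proof}

A pair query $(x_i,y_j)$ asks whether $j-i$ occurs anywhere among the values of $\sigma$. It cannot be answered by inspecting one value, which is why the argument does not apply to Theorem~\ref{thm:pair}.

As a first application, take $h=D=\max\{1,\lfloor\sqrt m/16\rfloor\}$ and write $u=t\sqrt m/n$. Either $t>n/12$, or the lemma gives $\frac13e^{-O(u)}\le O(u)+\frac15$. In both cases we recover the bound of~\cite{ER} in the form
\begin{equation}\label{eq:basic}
q\ge t=\Omega(n/\sqrt m).
\end{equation}
For $m\ge4$ we have $4hD\le m$, so \eqref{eq:basic} also holds under the promise of Theorem~\ref{thm:promise} with $m=M$.

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
In view of \eqref{eq:basic}, it suffices to show that $t=\Omega(\psi(q))$, where $\psi(q)=(n/q)\ln(1+nq/m)$. The function $\psi$ is decreasing. If $t>n/12$, then $q>n/12$ and $\psi(q)=O(\ln n)$, so we are done.

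Otherwise apply Lemma~\ref{lem:plant} with $\e=0$, $D=\lfloor n/16\rfloor\ge n/32$, and $h=\min\{q,D\}$. With $z=48ht/n$, its conclusion reads $ze^z\ge8hD/m\ge hn/(4m)$. Since $e^{2z}-1\ge ze^z$, we get
\[
z\ge\frac12\ln\Big(1+\frac{hn}{4m}\Big)\ge\frac18\ln\Big(1+\frac{hn}m\Big).
\]
Therefore $t\ge\psi(h)/384\ge\psi(q)/384$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:exact}]
Put $y=q/\sqrt n$, $a=n^{3/2}/m$, and $y_0=\sqrt{\ln(1+a^2)}$. For $\e=0$,
\[
\frac\tau q=\frac n{q\sqrt m}+\frac{\ln(1+ay)}{y^2}.
\]
We have $\ln(1+ay_0)=\Theta(y_0^2)$: both sides are $\Theta(a^2)$ for $a\le1$, and $\Theta(\ln(1+a))$ for $a\ge1$. Since $\ln(1+ay)/y$ is decreasing, the second term above is $O(y_0/y)$ for $y\ge y_0$, and $\Omega(y_0/y)$ for $y\le y_0$. The upper bound now follows from Theorem~\ref{thm:alg}.

The lower bound is trivial for $m>n^2/4$. Otherwise apply Theorem~\ref{thm:lb} to a bipartite graph with $m$ edges. As the expected cost is at most $q$, we get $\tau/q=O(1)$. Hence $q=\Omega(n/\sqrt m)$ and $y=\Omega(y_0)$.
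\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:promise}]
Let $G$ be bipartite with $m=M$. By \eqref{eq:basic}, $q=\Omega(n/\sqrt M)$, so $D=\lceil20qM/n\rceil$ is $O(qM/n)$. Let $h=\lfloor cn/q\rfloor$, where the constant $c\le1/100$ is small enough that $4hD\le M$.

We may assume that $q\le c'\min\{\sqrt n,n^2/M\}$ for a small constant $c'$, as otherwise we are done. Then $q\le h$, $D\le n/4$, and $t\le n/12$. Lemma~\ref{lem:plant} gives $\delta\ge\frac13e^{-0.48}-\frac1{10}>\frac1{10}$, which is impossible if $\e=0$. For $\e>0$, since $D/h=O(q^2M/n^2)$, taking logarithms yields
\[
\ell=O\big(q\ln(2+q\sqrt M/n)\big).
\]
Either $q\ge\ell$, or we may replace $q$ by $\ell$ inside the logarithm. In both cases $q=\Omega\big(\ell/\ln(2+\ell\sqrt M/n)\big)$.
\end{proof}

For the last lower bound we vary the size of a planted regular graph. In place of interpolation we use the following case of the two-constants theorem~\cite[Section~4.3]{Ransford}. There is an absolute constant $\omega>0$ such that, for every polynomial $f$, all $\lambda,T>0$, and all $0<\xi\le1$,
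\begin{equation}\label{eq:two}
\begin{gathered}
\text{if }|f|\le T\text{ on }\{|z|\le5\lambda\}\text{ and }|f|\le\xi T\text{ on }[2\lambda,4\lambda],\\
\text{then }|f|\le\xi^\omega T\text{ on }\{|z|\le\lambda\}.
\end{gathered}
\end{equation}
Here $\omega$ is the minimum over $|z|\le1$ of the harmonic measure of the slit $[2,4]$ in the domain $\{|z|<5\}\setminus[2,4]$.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:eps}]
The bound is trivial for $m>n^2/8$. Otherwise let $G$ have $m$ edges and a set $I$ of $n'=\lceil n/2\rceil$ isolated vertices. By \eqref{eq:basic}, after raising the budget by a constant factor we have $q\ge n/\sqrt m$. We may assume that $q\le n^2/(10^4m)$ and $q\le(n/\sqrt m)\ln n$, as otherwise we are done. Put
\[
D=2\lceil50qm/n\rceil,\qquad K=\frac{n'D}{qm},\qquad\lambda=\frac{qD}{n'} .
\]
Then $4D\le n'$, $50\le K\le102$, and $1\le\lambda=\Theta(q^2m/n^2)$. For large $n$ we also have $q^2/D\le qn/m\le n^{-\eta}$.

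Call a vertex of $I$ \emph{seen} if it has appeared in a query or an answer. For $\pi\in[0,1]$, the \emph{ideal experiment} answers the at most $q$ queries of $\mA$ as follows. When an unseen vertex of $I$ is queried, it is declared \emph{planted} with probability $\pi$. A planted vertex has degree $D$. Each newly queried entry of its list is a uniform unseen vertex of $I$, which is then declared planted. All other queries are answered as in $G$.

Let $a(\pi)$ be the probability that $\mA$ returns an edge of $G$, and $b(\pi)$ the probability that it returns an edge with a planted tail. Define
\[
f(z)=b(z/q)-Kz\,a(z/q).
\]
We establish three bounds on $f$.

First, toss the $q$ coins of bias $\pi$ in advance. This writes each of $a$ and $b$ as $\sum_{J\subseteq[q]}c_J\,\pi^{|J|}(1-\pi)^{q-|J|}$ with $c_J\in[0,1]$. For complex $\pi$, their moduli are therefore at most $(|\pi|+|1-\pi|)^q\le e^{2q|\pi|}$. So $f$ is a polynomial, and $|f(z)|\le e^{O(\lambda)}$ for $|z|\le5\lambda$.

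Second, for $\pi=1/(3q)$ the ideal experiment differs from an execution on $G$ with probability at most $1/3$. Hence $a(\pi)\ge1/3$, and $f(1/3)\le1-K/9<-1$.

Third, let $z\in[2\lambda,4\lambda]$, $\pi=z/q$, and $N=\lfloor\pi n'\rfloor\in[2D,4D]$. Since $D$ is even, there is a simple $D$-regular graph on $N$ vertices. In the \emph{real experiment}, we embed it in $I$ by a uniformly random injection, and order its adjacency lists independently and uniformly. Condition on the answers so far and on which seen vertices are planted. At most $2q$ vertices have been seen, and the conditional distribution is invariant under permutations of the unseen ones. So an unseen vertex is planted with probability $\pi\pm O(q/n)$. A newly queried entry of a planted vertex is a seen vertex with probability at most $2q/(D-q)$, and is otherwise uniform among the unseen vertices. The two experiments can thus be coupled to differ with probability $O(q^2/D)=O(n^{-\eta})$.

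Let $a'$ and $b'$ be the counterparts of $a(\pi)$ and $b(\pi)$ in the real experiment. Definition~\ref{dfn:sampler} gives $|b'-(ND/m)a'|\le2\e ND/m$. Moreover $|ND/m-Kz|\le D/m=O(q/n)=O(n^{-\eta})$. Together these show that
\[
|f(z)|=O\big(\lambda(\e+n^{-\eta})\big)\qquad\text{for }z\in[2\lambda,4\lambda].
\]

Now apply \eqref{eq:two} with $\xi=\e+n^{-\eta}$ and $T=e^{C\lambda}$, for a large constant $C$. It gives $1\le|f(1/3)|\le\xi^\omega e^{C\lambda}$, so $\lambda=\Omega(\ln(1/\xi))$. Since $\e\ge n^{-1/\eta}$ and $\eta$ is fixed, $\ln(1/\xi)=\Omega(\ell)$. Therefore $q=\Omega(n\sqrt{\ell/m})$.
\end{proof}

\section{Discussion}\label{sec:discussion}

We have determined, up to constant factors, the cost of sampling an exactly uniform edge within a query budget, both with and without pair queries. Pair queries do not improve the optimal expected cost when there is no budget, but they can improve the least budget quadratically. By Theorem~\ref{thm:promise}, a constant-factor estimate of $m$ helps much less: for exact sampling it saves a factor of at most $O(\sqrt{\log n})$.

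Following Fill~\cite{Fill}, call an exact sampler that never fails on a nonempty graph \emph{interruptible} if its output is independent of its number of queries. Such a sampler remains exact when it is cut off at any budget. By Markov's inequality and Corollary~\ref{cor:exact}, its expected cost on some graph with $m$ edges is $\Omega(n/\sqrt m+\sqrt{n\ln(1+n^3/m^2)})$. So without pair queries, the expected cost $O(n/\sqrt m)$ cannot in general be attained by an interruptible sampler.

One case remains incomplete. When there is no estimate of $m$, there are no pair queries, and $\e$ is positive, our upper and lower bounds do not match for all $m$ and $\e$. The coupling in the proof of Theorem~\ref{thm:eps} breaks down once the algorithm is likely to meet the same planted vertex twice, and an algorithm might be able to exploit such collisions.

\begin{que}
What is $Q(n,m,\e)$ for positive $\e$ outside the range of Theorem~\ref{thm:eps}? In particular, is $Q(n,n,1/n)=O(\sqrt n)$?
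\end{que}

\end{document}
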